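\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\rme}{{\rm e}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\noindent{\em Proof.\ }}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Painlev\'e III for a singular linear statistic\\
from the zeros of one polynomial.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
We consider the sum of the reciprocal eigenvalues in the Laguerre unitary
ensemble. Its moment generating function is a ratio of Hankel determinants
of the weight
$$
w(x,s)=x^{\al}\rme^{-x-s/x},\qquad x>0,\quad \al>0,\quad s\geq0.
$$
Chen and Its expressed this ratio through a third Painlev\'e function, which
is a recurrence coefficient of the orthogonal polynomials shifted by a constant.

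We give a short proof of their result, including the initial conditions and
the $\sigma$-form, for all $n$ and all $\al>0$. It uses a single orthogonal
polynomial. We compute the velocity of each zero as $s$ varies, and use it to
differentiate the sum of the zeros and the sum of their reciprocals.

\section{Introduction.}

Let $y_1,\dots,y_n$ be the eigenvalues of the unitary ensemble with weight
$w=w(\cdot,s)$. The mean of a function $F$ of these variables is
\begin{equation}\label{mean}
\E F=\frac{1}{n!\,D_n(s)}\int_{\mathbb{R}_+^n}F(y)
\prod_{j<k}(y_j-y_k)^2\prod_{l=1}^n w(y_l,s)\,dy_l ,
\end{equation}
where $\E1=1$ and the normalization is the Hankel determinant
$$
D_n(s)=\det\bigl(\mu_{j+k}(s)\bigr)_{j,k=0}^{n-1}>0,\qquad
\mu_k(s)=\int_0^\infty x^kw\,dx,\qquad D_0=1.
$$
At $s=0$ this is the Laguerre ensemble, in which the linear statistic
$\sum_l1/y_l$ therefore has the Laplace transform $D_n(s)/D_n(0)$.

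Let $P_n(x)=P_n(x,s)$ be the monic orthogonal polynomial of degree $n$ for $w$.
Its zeros are simple and positive, and it is given by Heine's formula
\begin{equation}\label{heine}
P_n(x)=\E\prod_{l=1}^n(x-y_l).
\end{equation}
These facts hold for any positive weight on $(0,\infty)$ with finite moments
\cite[\S2.2 and Theorem 3.3.1]{Szego}, and they are the only results we quote.

The quantities to be determined are
\begin{equation}\label{defs}
a_n:=\frac{s}{h_n}\int_0^\infty\frac{P_n^2}{x}\,w\,dx,\qquad
H_n:=s\frac{d}{ds}\ln D_n,\qquad\mbox{where}\quad
h_n:=\int_0^\infty P_n^2\,w\,dx .
\end{equation}
Chen and Its \cite[Theorems 1--3]{CI} proved that $a_n$ solves a
Painlev\'e III equation, that $\ln D_n$ is an integral of a rational
expression in $s$, $a_n$ and $a_n'$, and that $H_n$ solves the associated
$\sigma$-form.

Their first proof starts from the ladder operators and three compatibility
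conditions. These give five difference relations, which are combined with the
Toda equations to eliminate the quantities of index $n\pm1$. See
\cite{VA,MW} for later accounts. Their second proof builds a Lax pair from a
Riemann--Hilbert problem and appeals to the theory of Jimbo and Miwa.

Two other routes to the equation for the determinant are known. Osipov and
Kanzieper \cite{OK}, before \cite{CI}, and later Mezzadri and Simm \cite{MS},
combined the KP equation with Virasoro constraints. Dai, Forrester and Xu
\cite{DFX}, following \cite{FW}, identified $D_n$ with a Bessel determinant
generated by Okamoto's B\"acklund transformations \cite{Oka}.

The theorems below are those of \cite{CI}, and only the proof is offered as
new. In it $n$ and $\al$ stay fixed and no deformation other than $s$ is
introduced. Thus there is no recurrence, ladder operator, Lax pair or hierarchy
to set up, and there are no neighbouring indices to eliminate.

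In section 2 we find the velocity of a zero of $P_n$, and read off two sum
rules for the zeros from (\ref{heine}).

In section 3 we differentiate the sum rules and the definition of $a_n$. This
gives a first order system from which the three theorems follow.

\section{Motion of the zeros and two sum rules.}

Following a zero by differentiating an orthogonality relation is an idea of
A.~Markov; see \cite[\S6.12]{Szego}. Equations of motion for zeros under Toda
flows were studied by Ismail and Ma \cite{IM}, and were recently used in another
Painlev\'e problem by Littmann \cite{Lit}. For our weight, Yakubovich \cite{Yak}
obtained differential-difference equations by working directly with the
orthogonality integrals. Lemma 1 could also be read off from the ladder
relations in $x$ and in $s$ of \cite{CI}. The point here is that it has a
direct proof of a few lines, and that together with Lemma 2 it replaces the
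compatibility conditions.

Fix $n\geq0$ and write $P,h,a,H,D$ for $P_n,h_n,a_n,H_n,D_n$. Integrals without
limits are over $(0,\infty)$ with respect to $dx$. A prime denotes $d/ds$, and
$\delta:=s\,\partial/\partial s$, with $x$ held fixed. Let $x_1,\dots,x_n$ be the
zeros of $P$; sums over them are empty if $n=0$. For $s>0$ we have $a>0$, and
we put
\begin{equation}\label{Xc}
X:=\frac{s}{a},\qquad c:=\frac{\delta P(0)}{P(0)}=\sum_{j}\frac{\delta x_j}{x_j}.
\end{equation}

The moments are smooth for $s>0$, with $\mu_k'=-\mu_{k-1}$. Since $\al>0$, those
with $k\geq-1$ are continuous at $s=0$ by dominated convergence. The coefficients
of $P$ are polynomials in $\mu_0,\mu_1,\dots$ divided by $D$, and its zeros are
simple. Hence all our quantities are smooth for $s>0$. Moreover $D$ and $P(0)$
are $C^1$ and nonzero on $[0,\infty)$, so that
\begin{equation}\label{zero}
H\to0\quad\mbox{and}\quad c\to0\qquad\mbox{as } s\to0.
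\end{equation}

We use two rules for evaluating integrals. The first is integration by parts.
As $w$ vanishes at $0$ and $\infty$, every polynomial $f$ satisfies, for $s\geq0$,
\begin{equation}\label{parts}
\int(\partial_xf)\,w=\int f\Bigl(1-\frac{\al}{x}-\frac{s}{x^2}\Bigr)w .
\end{equation}
The second is that every polynomial $q$ of degree at most $n$ satisfies
\begin{equation}\label{pole}
s\int\frac{Pq}{x}\,w=ah\,\frac{q(0)}{P(0)} .
\end{equation}
Indeed, for $q=P$ this is the definition of $a$, and if $q(0)=0$ both sides
vanish by orthogonality. The general case follows by linearity.

These two rules determine how the zeros move.

\begin{lemma}
For $s>0$ and $1\leq j\leq n$,
\begin{equation}\label{motion}
\frac{\delta x_j}{x_j}=\frac{a}{x_j+a}.
\end{equation}
\end{lemma}

\begin{pf}
The polynomial $q:=P/(x-x_j)$ is monic of degree $n-1$. By orthogonality and
(\ref{pole}),
$$
\int Pq\,w=0,\qquad \int xPq\,w=h,\qquad s\int\frac{Pq}{x}\,w=-\frac{ah}{x_j}.
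$$
Apply $\delta$ to the first of these, and apply (\ref{parts}) to $f=xPq$. Since
$\delta w=-sw/x$, and $P$ is orthogonal to $q$, $\delta q$ and $x\partial_xq$,
the results are
\begin{equation}\label{two}
\int q\,(\delta P)\,w=-\frac{ah}{x_j},\qquad
\int q\,(x\partial_xP)\,w=h+\frac{ah}{x_j}>0 .
\end{equation}
If $r$ is a polynomial of degree at most $n$, then $q\,(r-r(x_j))$ is $P$ times a
polynomial of degree less than $n$, so $\int qr\,w=r(x_j)\int q\,w$. Dividing the
first equation in (\ref{two}) by the second therefore gives
$$
\frac{(\delta P)(x_j)}{x_j\,(\partial_xP)(x_j)}=-\frac{a}{x_j+a}.
$$
The left side is $-\delta x_j/x_j$, because $P(x_j(s),s)=0$.
\end{pf}

The next lemma ties the zeros to the determinant. Its first half is the usual
scaling identity, one of the Virasoro constraints of the ensemble.

\begin{lemma}
For $s>0$,
\begin{equation}\label{sums}
\sum_jx_j=n(n+\al)-H,\qquad \sum_j\frac{s}{x_j}=-H-c .
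\end{equation}
\end{lemma}

\begin{pf}
Differentiating the integral in (\ref{mean}) gives, for a polynomial $F$
independent of $s$,
\begin{equation}\label{dE}
\delta(D\,\E F)=-D\;\E\Bigl(F\sum_l\frac{s}{y_l}\Bigr).
\end{equation}
In particular $H=-\E\sum_ls/y_l$. Now substitute $y_l\to ty_l$ in the integral
for $D$ and differentiate at $t=1$. This gives
$$
0=n(n+\al)-\E\sum_ly_l+\E\sum_l\frac{s}{y_l}.
$$
The coefficient of $x^{n-1}$ in (\ref{heine}) shows that
$\E\sum_ly_l=\sum_jx_j$, and the first identity follows.

For the second, take $F=\prod_l(-y_l)$ in (\ref{dE}). By (\ref{heine}) this reads
$\delta(DP(0))=sD\,(\partial_xP)(0)$. Dividing by $DP(0)$ gives
$H+c=-\sum_js/x_j$.
\end{pf}

\noindent
{\bf Remark I.} Taking $f=xP^2$ in (\ref{parts}) shows that the recurrence
coefficient $\al_n=h^{-1}\int xP^2w$ equals $2n+1+\al+a_n$.

\section{Evolution in $s$ and Painlev\'e III.}

We now show that $a$ and $c$ obey a closed system, which also gives the
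derivative of $H$.

\begin{lemma}
For $s>0$,
\begin{align}
\delta H&=(c-n)a,\label{dH}\\
\delta c&=(n-c)a-cX,\label{dc}\\
\delta\ln a&=2c+1+\al+a-X.\label{da}
\end{align}
\end{lemma}

\begin{pf}
By Lemma 1 we have $c=\sum_ja/(x_j+a)$, and
$$
\delta\sum_jx_j=\sum_j\frac{ax_j}{x_j+a}=(n-c)a,\qquad
\delta\sum_j\frac{s}{x_j}=\sum_j\frac{s}{x_j+a}=cX .
$$
So (\ref{dH}) and (\ref{dc}) follow on applying $\delta$ to (\ref{sums}).

Next apply $\delta$ to the definition $ah=s\int P^2w/x$:
$$
h\,\delta a+a\,\delta h=ah+2s\int\frac{P\,\delta P}{x}\,w-s^2\int\frac{P^2}{x^2}\,w .
$$
Here $\delta h=-ah$, since $\delta P$ has degree less than $n$. The middle term on
the right is $2ahc$ by (\ref{pole}). Finally (\ref{parts}) with $f=P^2$ gives
$s^2\int P^2w/x^2=(s-\al a)h$. Division by $ah$ yields (\ref{da}).
\end{pf}

When (\ref{da}) is differentiated once more, $c$ cancels.

\begin{theorem}
For every $n\geq0$ and $\al>0$, the function $a_n$ satisfies
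\begin{equation}\label{p3}
a_n''=\frac{(a_n')^2}{a_n}-\frac{a_n'}{s}+(2n+1+\al)\frac{a_n^2}{s^2}
+\frac{a_n^3}{s^2}+\frac{\al}{s}-\frac{1}{a_n},\qquad s>0,
\end{equation}
with $a_n(0)=0$ and $a_n'(0)=1/\al$. Thus $-a_n$ solves
$P_{III'}(-4(2n+1+\al),-4\al,4,-4)$ in the notation of \cite{Oka}.
\end{theorem}

\begin{pf}
Since $\delta X=X-X\,\delta\ln a$, equations (\ref{dc}) and (\ref{da}) give
\begin{align*}
\delta^2\ln a&=2\,\delta c+\delta a-\delta X\\
&=2na-X+(a+X)(\delta\ln a-2c)\\
&=(2n+1+\al)a+a^2+\al X-X^2 .
\end{align*}
Multiplied by $a/s^2$, this is (\ref{p3}).

The quotient $a/s=h^{-1}\int P^2w/x$ involves only moments with $k\geq-1$, so it
extends continuously to $s=0$. There (\ref{parts}) with $f=P^2$ reads
$h=\al\int P^2w/x$. Hence $a/s\to1/\al$, which gives both initial conditions.
By (\ref{zero}) and (\ref{da}), $a'=(a/s)\,\delta\ln a$ also tends to $1/\al$.
\end{pf}

The moment generating function is recovered from this solution as follows.

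\begin{theorem}
For $s\geq0$, with $a_n=a_n(t)$ and $X_n=t/a_n(t)$ under the integrals,
\begin{align*}
\ln\frac{D_n(s)}{D_n(0)}
&=\int_0^s\biggl[\frac t2-\frac14\Bigl(\frac{t}{a_n}-\al\Bigr)^2
-\Bigl(n+\frac\al2\Bigr)a_n-\frac{a_n^2}{4}
+\frac14\Bigl(1-\frac{ta_n'}{a_n}\Bigr)^2\biggr]\frac{dt}{t}\\
&=\int_0^s\biggl[\frac t2-\frac14(X_n-\al)^2
-\Bigl(n+\frac\al2\Bigr)\frac{t}{X_n}-\frac{t^2}{4X_n^2}
+\frac{t^2(X_n')^2}{4X_n^2}\biggr]\frac{dt}{t}.
\end{align*}
\end{theorem}

\begin{pf}
Put $\xi:=\delta\ln X=1-\delta\ln a$, so that $\xi=X-a-\al-2c$ by (\ref{da}).
We claim that
\begin{equation}\label{ham}
H=c(c+\al)+(c-n)a-cX .
\end{equation}
Applying $\delta$ to the right side gives
$$
-\xi\,\delta c+(c-n)a(1-\xi)-cX\xi=(c-n)a=\delta H,
$$
by (\ref{dc}) and (\ref{dH}). Both sides of (\ref{ham}) tend to $0$ with $s$, by
(\ref{zero}) and because $a\to0$ and $X\to\al$. This proves the claim.

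Completing the square in $c$ and using $aX=s$, we get
$$
H=\frac{\xi^2}{4}-\frac{(X-\al-a)^2}{4}-na
=\frac s2-\frac{(X-\al)^2}{4}-\Bigl(n+\frac\al2\Bigr)a-\frac{a^2}{4}+\frac{\xi^2}{4}.
$$
So each of the two brackets equals $H(t)$. It remains to integrate
$H/t=(\ln D)'$, which is continuous on $[0,s]$.
\end{pf}

The same formula (\ref{ham}) gives the $\sigma$-form.

\begin{theorem}
For $s>0$,
$$
(sH_n'')^2=[n-(2n+\al)H_n']^2-4\,[n(n+\al)+sH_n'-H_n]\,H_n'(H_n'-1).
$$
\end{theorem}

\begin{pf}
Write $m:=n-(2n+\al)H'$ and $K:=H'(H'-1)$. Equation (\ref{dH}) says that
$c=n+XH'$, whence $\delta c=X(sH''+\xi H')$. With these substitutions (\ref{dc})
and (\ref{ham}) become
\begin{align*}
sH''&=-c-(a+\xi)H'=2XK-m,\\
n(n+\al)+sH'-H&=cX-(c-n)(c+n+\al)=X(m-XK).
\end{align*}
The assertion is now the identity $(2XK-m)^2=m^2-4X(m-XK)K$.
\end{pf}

\noindent
{\bf Remark II.} The second auxiliary quantity of \cite{CI} is
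$b_n=sH_n'=(c-n)a_n$. This change of variable takes (\ref{dc}) and (\ref{da}) into
the coupled Riccati equations of \cite[Lemma 5]{CI}. The advantage of $c$ is that
it enters both equations linearly.

\medskip\noindent
{\bf Remark III.} In the variables $\mathsf q=-X$ and $\mathsf p=H'$, formula
(\ref{ham}) reads
$$
H-n(n+\al)=\mathsf p^2\mathsf q^2-\bigl(\mathsf q^2+(2n+\al)\mathsf q-s\bigr)\mathsf p
+n\mathsf q .
$$
The right side is $s$ times Okamoto's Hamiltonian for $P_{III'}$, with the
parameters $(2n+\al,-\al)$ found in \cite{DFX}. The computations that lead from
Lemma 3 to Theorems 2 and 3 are the standard ones for that Hamiltonian
\cite{Oka}, written out in our variables.

\end{document}
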